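\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Localization for kicked rotors]{Dynamical localization for quasi-periodically kicked rotors in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

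\begin{abstract}
We apply Weyl differencing directly to semi-algebraic sets and obtain a sublinear bound for multi-dimensional skew-shifts that holds along every lattice path. As a result, we prove dynamical localization at small kick strength for the quantum kicked rotor in any dimension and with any number of modulating frequencies, under explicit Diophantine conditions.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns kicked quantum rotors with several degrees of freedom or several driving frequencies. Fix $d\ge1$ and $\nu\ge0$, put $D=d+\nu$, and write the points of $\Z^D$ as $x=(n,l)$ with $n\in\Z^d$, $l\in\Z^\nu$. The Floquet operator of such a rotor acts on $\ell^2(\Z^D)$ by
\begin{equation*}
U=W\ee^{-2\pi\ii P},\qquad P(n,l)=\tfrac12\,n\cdot An+\beta\cdot n+\omega\cdot l .
\end{equation*}
Here $A$ is a real symmetric $d\times d$ matrix, $\beta\in\T^d$ encodes the quasi-momentum, and $\omega\in\T^\nu$ is the vector of modulating frequencies. The kick $W$ is the convolution with the Fourier coefficients $w(x)$ of $\ee^{-\ii\kappa V}$, where $V:\T^D\to\R$ is real analytic and $\kappa\in\R$.

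The physical momentum is $n$. With $\langle n\rangle=1+|n|$, its growth is measured by the moments
\begin{equation*}
\|\langle n\rangle^pU^t\phi\|^2=\sum_{(n,l)\in\Z^D}\langle n\rangle^{2p}\,|(U^t\phi)(n,l)|^2 ,
\end{equation*}
and $p=1$ corresponds to the kinetic energy. One speaks of dynamical localization if these moments stay bounded in time. The family contains three well-known models (see the review \cite{BCGZ}):
\begin{enumerate}
\item $d=1$, $\nu=0$ is the kicked rotor of \cite{CCIF}, which Fishman, Grempel and Prange \cite{FGP} related to the Anderson model on $\Z$;
\item $d\ge2$, $\nu=0$ describes a rotor on $\T^d$, or $d$ rotors coupled by the kicks \cite{DF};
\item $d=1$, $\nu\ge1$ is the quasi-periodically kicked rotor \cite{CGS}. For $\nu=2$ it is the system in which the three-dimensional Anderson transition was observed with cold atoms \cite{Chabe}.
\end{enumerate}
The physical prediction is that $U$ behaves like an Anderson model on $\Z^D$. It should be localized for small $\kappa$ in every dimension, and delocalized for large $\kappa$ when $D\ge3$.

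Some arithmetic hypothesis is needed, because continuous spectrum can occur when $A$ is too close to rational \cite{CG}. We write $\omega\in DC(\gamma,\tau)$ if
\begin{equation*}
\|l\cdot\omega\|_\T\ge\gamma|l|^{-\tau}\quad\text{for all } l\in\Z^\nu\setminus\{0\}.
\end{equation*}
For $A$ we use the form $[(n,m),(n',m')]=n\cdot m'-m\cdot n'$ on $\R^{2d}$. A subspace is isotropic if this form vanishes on it. We write $A\in DC_d(\gamma,\tau)$ if $\|A\|\le\gamma^{-1}$ and
\begin{equation}\label{DC}
|An-m|\ge\gamma H^{-\tau}|(n,m)|
\end{equation}
whenever $H\ge1$ and $(n,m)$ lies in an isotropic subspace spanned by integer vectors of length at most $H$. For $d=1$ this is the usual Diophantine condition. Lemma \ref{examples} gives examples for all $d$.

The published proofs of localization that we know of all have $D=1$. Bourgain \cite{B02}, following work with Goldstein and Schlag on the skew-shift \cite{BGS}, proved that the wave function in model (1) is almost periodic for small $\kappa$ and typical parameters. For the related operators on $\Z$ with a tangent potential, Shi and Yuan \cite{SY} treated small hopping. Shi and Wen \cite{SW} recently treated nearest-neighbor hopping of any size, for almost every frequency and phase. On $\Z^D$, Bourgain \cite{B07} and Jitomirskaya, Liu and Shi \cite{JLS} proved localization for potentials generated by shifts, after removing a set of frequencies that depends on the potential. The phase $P$, however, is generated by a skew-shift.

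We establish the localized phase for all $d$ and $\nu$.

\begin{theorem}\label{main}
Let $\gamma,\tau>0$. There are $\kappa_0,c,C>0$, depending on $V,d,\nu,\gamma,\tau$, and $\sigma=\sigma(d,\nu,\tau)$ such that the following holds for $|\kappa|\le\kappa_0$ and $A\in DC_d(\gamma,\tau)$.
\begin{enumerate}
\item[(a)] For every $\omega\in DC(\gamma,\tau)$, every $\beta$, all $x,y\in\Z^D$ and all integers $t\ge0$,
\begin{equation*}
|U^t(x,y)|\le\exp\big(C\log^\sigma(2+t)-c|x-y|\big).
\end{equation*}
\item[(b)] For every $\omega\in DC(\gamma,\tau)$ and all positive integers $p,r$,
\begin{equation*}
\int_{\T^d}\ \sup_{t\ge0}\big\|\langle n\rangle^pU^t\langle n\rangle^{-p}\big\|^r\,\mathrm d\beta<\infty .
\end{equation*}
\item[(c)] For almost every $(\beta,\omega)\in\T^d\times DC(\gamma,\tau)$, there are constants $C_y=C_y(A,\beta,\omega,\kappa)$ with
\begin{equation*}
\sup_{t\in\Z}|U^t(x,y)|\le C_y\,\ee^{-c|x-y|}\quad\text{for all }x,y\in\Z^D,
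\end{equation*}
and $U$ has an orthonormal basis of exponentially decaying eigenfunctions.
\end{enumerate}
\end{theorem}

When $\nu=0$, all references to $\omega$ are to be omitted. In terms of the Schr\"odinger equation, part (b) reads as follows.

\begin{corollary}\label{cor}
Let $\omega$ be Diophantine, and consider solutions $\Psi(t,u)=\sum_{n\in\Z^d}\psi_n(t)\ee^{\ii(n+\xi)\cdot u}$ of
\begin{equation*}
\ii\partial_t\Psi=-\frac\hbar2\Delta_u\Psi+\kappa V\Big(\frac u{2\pi},\varphi+t\omega\Big)\sum_{j\ge1}\delta(t-j)\,\Psi .
\end{equation*}
For every rational $\hbar>0$, and for almost every $\hbar>0$, the following holds if $|\kappa|$ is small enough. For each $p\in\mathbb N$ there is $C_p\in L^1([0,1]^d)$ such that
\begin{equation*}
\sum_n\langle n\rangle^{2p}|\psi_n(t)|^2\le C_p(\xi)\sum_n\langle n\rangle^{2p}|\psi_n(0)|^2\quad\text{for all }t\ge0,\ \varphi\in\T^\nu .
\end{equation*}
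\end{corollary}

\begin{proof}
Take $A=\frac\hbar{2\pi}I$ and $\beta=A\xi$. By Lemma \ref{examples}, $A$ is Diophantine. Let $G_t(\varphi)$ be the propagator of $(\psi_n)$ up to just after the $t$th kick. After a Fourier transform in $l$, we have $(U^t\phi)(\cdot,\varphi+t\omega)=G_t(\varphi)\phi(\cdot,\varphi)$ up to a constant phase. Hence
$\|\langle n\rangle^pU^t\langle n\rangle^{-p}\|=\max_\varphi\|\langle n\rangle^pG_t(\varphi)\langle n\rangle^{-p}\|$.
Between kicks, $|\psi_n|$ is constant. Now apply Theorem \ref{main}(b).
\end{proof}

Compared with \cite{B02}, Theorem \ref{main} removes the restriction $D=1$. Compared with the results for shifts in \cite{B07,JLS}, parts (a) and (b) remove no frequencies beyond the stated Diophantine conditions. For example, Corollary \ref{cor} covers the values $\hbar=2.89$ and $\omega=(\sqrt5,\sqrt{13})$ used in \cite{Chabe}. There are two limitations. We do not compute $\kappa_0$, and we say nothing about the transition itself. Also, for $\nu\ge1$ we obtain bounded energy for every Diophantine $\omega$, but pure point spectrum only for almost every one.

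Our starting point is the work of Liu, Powell and Wang \cite{LPW} on skew-shift potentials on $\Z$. They use the methods of Weyl and Vinogradov to show that an orbit segment of length $N$ visits a small semi-algebraic set at most $N^{1-\delta}$ times. A criterion of Liu \cite{Liu} turns this sublinear bound into a power-logarithmic bound on the moments. On $\Z^D$, exponential sums only give $N^{D-\delta}$ visits in a box of side $N$, and this leaves room for an unbroken path of resonant sites.

Our central result, Theorem \ref{sublinear}, restores the bound $N^{1-\delta}$ along \emph{every} path of length $N$. Exponential sums along an arbitrary path need not cancel, so we apply Weyl's differencing to the set $\cS$ itself and pass to intersections $\bigcap_kf^{-k}\cS$, where $f$ is the skew-shift. After $d+1$ differencing steps, a path with too many visits would produce a $d$-dimensional disc of double resonances. A transversality estimate rules this out.

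The argument draws on several other known ideas. The nested subspaces in Lemma \ref{spread} are modeled on Bourgain's lemmas on chains of singular sites \cite{B05}, and the symplectic form plays a similar role in the theory of theta sums (see \cite{MW}). Section \ref{MSA} is a multi-scale analysis in the sense of Fr\"ohlich and Spencer \cite{FS}, written with Agmon-type weights. Double resonances are removed by transversality of eigenvalue branches, as in \cite{SW}. Lemma \ref{average} is a quantitative form of the group velocity computation for Bloch waves (see \cite{AK}).

Section \ref{Prelim} collects the tools. Section \ref{Weyl} proves the sublinear bound, and Section \ref{MSA} derives estimates on the Green's function from it. Theorem \ref{main} is proved in Section \ref{Proof}.

\section{Preliminary}\label{Prelim}

We write $e(t)=\ee^{2\pi\ii t}$, $\|t\|_\T=\dist(t,\Z)$, and $|\cdot|$ for the Euclidean norm. The symbol $\|\cdot\|$ is the $\ell^2$ norm or the operator norm. Let $\Lambda_N(x)=\{y\in\Z^D:|y-x|\le N\}$ and $\Lambda_N=\Lambda_N(0)$. Functions on $\Z^D$ are identified with multiplication operators. Unnumbered constants $C$ may change from line to line.

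\subsection{Diophantine condition}

\begin{lemma}\label{examples}
Let $G$ be a positive definite $d\times d$ matrix. For almost every $a\in\R$, we have $aG\in DC_d(\gamma,\tau)$ for some $\gamma,\tau$. If $G$ has integer entries, this holds for $a=\hbar/2\pi$ whenever $\hbar\ne0$ is rational.
\end{lemma}

This lemma is used only in Corollary \ref{cor}. It is proved in Appendix \ref{App}.

\subsection{Semi-algebraic set}

A subset of $\R^k$ is semi-algebraic of degree at most $B$ if it is a Boolean combination of sets $\{p>0\}$ and $\{p=0\}$, where $p$ ranges over a family of real polynomials whose degrees sum to at most $B$. Subsets of $\T^k$ are identified with subsets of $[0,1)^k$.

\begin{lemma}\label{sa}
There is $C=C(k)$ such that for $B\ge2$:
\begin{enumerate}
\item[(a)] Polynomials on $\R^k$ whose degrees sum to at most $B$ realize at most $B^C$ sign vectors. A set of degree at most $B$ has at most $B^C$ connected components.
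\item[(b)] A coordinate projection of a set of degree at most $B$ has degree at most $B^C$.
\item[(c)] A set $Y\subseteq[0,1]^k$ of degree at most $B$ is a union of at most $B^C$ pieces, such that any two points of one piece are the endpoints of a $C^2$ curve $\zeta:[0,1]\to Y$ with $|\zeta'|,|\zeta''|\le1$.
\end{enumerate}
\end{lemma}

For (a) and (b), see \cite[Chapters 7 and 14]{BPR}. Part (c) follows from the Yomdin--Gromov lemma in the form \cite[Theorem 1]{BN}: the set $Y$ is covered by the images of $B^C$ maps $(0,1)^\mu\to Y$, $\mu\le k$, whose derivatives up to order two are bounded by an absolute constant. It suffices to subdivide the cubes and take images of segments.

\subsection{Chains}

A finite nonempty set $X\subseteq\Z^k$ is an \emph{$M$-chain} if it has an enumeration $x_1,x_2,\dots$ whose length $\sum|x_{i+1}-x_i|$ is at most $M\,\#X$. A subset of $X$ with at least $\#X/M'$ points is then an $MM'$-chain.

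\begin{lemma}\label{blocks}
Let $X$ be an $M$-chain and $J\le\#X$ a positive integer. Then $X$ contains at least $\#X/(4J)$ disjoint $4M$-chains with exactly $J$ points each. Their diameters are at most $4MJ$.
\end{lemma}

\begin{proof}
Cut $m=\lfloor\#X/J\rfloor\ge\#X/(2J)$ consecutive blocks of $J$ points out of the enumeration. Their total length is at most $2MJm$. So at least half of them have length at most $4MJ$.
\end{proof}

\subsection{Transversality}

\begin{lemma}\label{mono}
Let $|\Delta|\ge1$, and let $h$ be a real function on an interval of length at most $1$ such that $h(s)-\Delta s$ is $|\Delta|/2$-Lipschitz. Then $\mathrm{Leb}\{s:\|h(s)\|_\T\le\epsilon\}\le14\epsilon$.
\end{lemma}

\begin{proof}
We may assume $\epsilon\le1/2$. At most $3|\Delta|/2+2$ integers lie within $\epsilon$ of the range of $h$. Each accounts for an interval of length at most $4\epsilon/|\Delta|$.
\end{proof}

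\subsection{Unitary matrices}\label{finite}

For a finite set $\Lambda\subseteq\Z^D$, let $E_\Lambda=\ell^2(\Lambda)+W\ell^2(\Lambda)$. Its dimension is at most $2\#\Lambda$. Fix a unitary $W_\Lambda$ of $E_\Lambda$ that agrees with $W$ on $\ell^2(\Lambda)$. For $p\in\R^\Lambda$, extended by zero, the operator
\begin{equation*}
U_\Lambda(p)=W_\Lambda\,e(-p)
\end{equation*}
is a unitary of $E_\Lambda$ that agrees with $We(-p)$ on $\ell^2(\Lambda)$.

\begin{lemma}\label{phases}
There are functions $g_1,\dots,g_m:\R^\Lambda\to\R$, $m=\dim E_\Lambda$, which are $1$-Lipschitz for the sup norm, such that the eigenvalues of $U_\Lambda(p)$ are the numbers $e(g_j(p))$.
\end{lemma}

\begin{proof}
Let $\det W_\Lambda=e(s_0)$. There is exactly one way to write the eigenvalues as $e(g_j)$ with $g_1\le\dots\le g_m\le g_1+1$ and $\sum g_j=s_0-\sum_yp(y)$. By uniqueness, the $g_j$ are continuous. Along a line $p+sp'$, Rellich's theorem \cite[Chapter II]{Kato} provides analytic eigenphases. Their derivatives are $-\langle\phi,p'\phi\rangle$ with unit eigenvectors $\phi$, so they are bounded by $\|p'\|_\infty$. Each $g_j$ agrees piecewise with one of these branches, up to an integer.
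\end{proof}

\begin{lemma}\label{average}
Let $Z$ be a unitary $m\times m$ matrix, and $X$ a Hermitian $m\times m$ matrix with integer eigenvalues in $[-L,L]$, $L\ge1$. Put
\begin{equation*}
Z(s)=Z\,e(-sX),\qquad \overline X_t(s)=\frac1t\sum_{j=0}^{t-1}Z(s)^{-j}XZ(s)^j .
\end{equation*}
Then $\int_0^1\|\overline X_{2t}(s)-\overline X_t(s)\|\,\mathrm ds\le(2mL)^C/t$ with an absolute constant $C$.
\end{lemma}

\begin{proof}
By continuity we may assume that $Z$ has simple spectrum. Then so does $Z(s)$, for all but finitely many $s\in[0,1]$. Write $Z(s)=\sum_a\lambda_a(s)Q_a(s)$ with analytic eigenvalues and eigenprojections. Differentiating $Z(s)^t$ in two ways gives
\begin{equation*}
-2\pi\ii t\,\overline X_t=Z(s)^{-t}\,\partial_sZ(s)^t=t\sum_a\frac{\lambda_a'}{\lambda_a}Q_a+Z(s)^{-t}\sum_a\lambda_a^tQ_a' .
\end{equation*}
Hence $\|\overline X_{2t}-\overline X_t\|\le t^{-1}\sum_a\|Q_a'\|$.

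Let $h_a(s)\in[-1,1]$ be the real or the imaginary part of a fixed entry of $Q_a(s)$. It remains to bound $\int_0^1|h_a'|$. The entries of $Z(s)$ are rational functions of $u=\cot\pi s$ of degree $O(L)$. At a simple eigenvalue $\lambda$, the eigenprojection is $\operatorname{adj}(\lambda-Z(s))/\partial_\lambda\det(\lambda-Z(s))$. Eliminate $\lambda$ by Lemma \ref{sa}(b). This shows that, in the variable $u$ and apart from finitely many points, the union of the graphs of $h_1,\dots,h_m$ is semi-algebraic of degree at most $(2mL)^C$.

Its intersection with a horizontal line has at most $(2mL)^C$ components. By analyticity, it contains an interval for at most $m$ lines. Thus $h_a$ takes almost every value at most $(2mL)^C$ times, and $\int_0^1|h_a'|\le2(2mL)^C$.
\end{proof}

\section{Sublinear bound: Weyl differencing along paths}\label{Weyl}

The skew-shift is the action of $\Z^D$ on $\T\times\T^d$ given by
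\begin{equation*}
f^{(n,l)}(\theta,b)=\big(\theta+\tfrac12n\cdot An+b\cdot n+\omega\cdot l,\ b+An\big).
\end{equation*}
Given $z\in\T^{1+d}$, we call $x\in\Z^D$ a \emph{visit} to a set $\cS$ if $f^xz\in\cS$.

\begin{definition}
A set $\cS\subseteq\T^{1+d}$ is \emph{$(B,\eta)$-thin} if it is semi-algebraic of degree at most $B$, and there is a family $\mathcal G$ of at most $B$ functions $\R^d\to\R$, each $B$-Lipschitz, with the following property. Whenever $(\theta,b)\in\R^{1+d}$ represents a point of $\cS$, we have $\|\theta-g(b)\|_\T\le\eta$ for some $g\in\mathcal G$.
\end{definition}

\begin{theorem}\label{sublinear}
Let $A\in DC_d(\gamma,\tau)$ and $\omega\in DC(\gamma,\tau)$. There is $\delta=\delta(d,\nu,\tau)\in(0,1)$ such that the following holds for $N\ge N_*(d,\nu,\gamma,\tau)$. Let $\cS$ be $(N^\delta,N^{-1})$-thin and $z\in\T^{1+d}$. If $x_1,\dots,x_J$ are distinct visits to $\cS$ with $\sum_i|x_{i+1}-x_i|\le N$, then
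\begin{equation*}
J\le N^{1-\delta}.
\end{equation*}
\end{theorem}

We need two lemmas. The first is the differencing step. Its point is that the visits form only polynomially many local patterns.

\begin{lemma}\label{diff}
There is $C_2=C_2(d,\nu)\ge3$ with the following property. Let $\cS$ have degree at most $M$, where $M\ge4$. Let $X$ be an $M$-chain of visits to $\cS$, and let $J$ be an integer with $M\le J\le\#X$. Then there are
\begin{itemize}
\item a $4M$-chain $K\ni0$ with $J$ points, which is a translate of a subset of $X$, and
\item a $J^{C_2}$-chain $X'\subseteq X$ with $\#X'\ge J^{-C_2}\#X$,
\end{itemize}
such that $X'$ consists of visits to $\cS'=\bigcap_{k\in K}f^{-k}\cS$. The degree of $\cS'$ is at most $J^{C_2}$.
\end{lemma}

\begin{proof}
For $|k|\le4J^2$, the map $f^k$ lifts to an affine map, and the image of the unit cube meets $O(J^2)$ unit cubes. So all the sets $f^{-k}\cS$ with $|k|\le4J^2$ are defined by one family of polynomials whose degrees sum to at most $J^C$. By Lemma \ref{sa}(a), the pattern
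\begin{equation*}
\pi(x)=\{k:|k|\le4J^2,\ f^xz\in f^{-k}\cS\}
\end{equation*}
takes at most $J^C$ values.

Take the blocks given by Lemma \ref{blocks} and mark one point in each. Let $X'$ be a largest set of marked points with a common pattern. Then $\#X'\ge J^{-C}\#X$, so $X'$ is a $J^{C+1}$-chain. Pick $x_0\in X'$, and let $x_0+K$ be its block. Then $K\subseteq\pi(x_0)=\pi(x)$ for all $x\in X'$, as required.
\end{proof}

The second lemma is the only place where \eqref{DC} is used.

\begin{lemma}\label{spread}
Let $A\in DC_d(\gamma,\tau)$. There is $C_0=C_0(d,\tau)$ such that the following holds for $M\ge M_*(d,\gamma,\tau)$. Let $\Pi\subseteq\R^d$ be a linear subspace. Let $X\subseteq\Z^d$ be an $M$-chain with $\#X\ge M^{C_0}$, such that the orthogonal projection of each $n\in X$ to $\Pi$ has length at most $M$. Let $b\in\R^d$, and write $y_n=b+An-m_n\in[0,1)^d$ with $m_n\in\Z^d$. Then
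\begin{equation*}
\dist(y_n-y_{n'},\Pi)\ge M^{-C_0}\quad\text{for some }n,n'\in X .
\end{equation*}
In particular, $\Pi\ne\R^d$.
\end{lemma}

\begin{proof}
Let $J_0=\lceil M\rceil$ and $J_{a+1}=J_a^s$, with an integer $s=s(d,\tau)$ fixed below. Choose $C_0$ so that $M^{C_0}\ge J_{2d}^3$, and suppose that the conclusion fails.

By Lemma \ref{blocks} there are $4^{2d+1}M$-chains $X_0\subseteq\dots\subseteq X_{2d}\subseteq X$ with $\#X_a=J_a$. Let
\begin{equation*}
\mathcal D_a=\{(n-n',m_n-m_{n'}):n,n'\in X_a\}\subseteq\Z^{2d},
\end{equation*}
and put $\mathcal A(n,m)=An-m$. Every $v\in\mathcal D_a$ satisfies $|\mathcal Av|\le\sqrt d$ and $\dist(\mathcal Av,\Pi)<M^{-C_0}$. Since $M$ is large, it also satisfies $|v|\le J_a^3$. The real spans of the $\mathcal D_a$ are $2d+1$ nested nonzero subspaces of $\R^{2d}$. So for some $a$, the sets $\mathcal D_a$ and $\mathcal D_{a+1}$ have the same span $E$.

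Put $H=J_a^3$ and choose a basis $w_1,\dots,w_r\in\mathcal D_a$ of $E$. Since $X_{a+1}$ has $J_a^s$ points, there is $v=(n,m)\in\mathcal D_{a+1}$ with
\begin{equation}\label{long}
|n|\ge\tfrac12J_a^{s/d}.
\end{equation}
Let $w_j^{(1)}\in\Z^d$ be the first component of $w_j$. The symmetry of $A$ gives
\begin{equation*}
[v,w_j]=\mathcal Av\cdot w_j^{(1)}-n\cdot\mathcal Aw_j .
\end{equation*}
Splitting the last product along $\Pi\oplus\Pi^\perp$, we find
\begin{equation*}
|[v,w_j]|\le\sqrt d\,H+2M\sqrt d+|n|M^{-C_0}\le H^2 .
\end{equation*}

Consider the linear system $\sum_ic_i[w_i,w_j]=[v,w_j]$, $1\le j\le r$. It is solvable because $v\in E$, and its data are integers bounded by $H^2$. Apply Cramer's rule to a maximal nonsingular submatrix. This gives a solution of size at most $H^C$, and an integer basis of the homogeneous solutions of size at most $H^C$, where $C=C(d)$. Therefore the isotropic subspace
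\begin{equation*}
E_0=\{u\in E:[u,u']=0\text{ for all }u'\in E\}
\end{equation*}
is spanned by integer vectors of length at most $H^C$, and it contains a vector $v_0$ with $|v-v_0|\le H^C$. By \eqref{DC},
\begin{equation*}
|v_0|\le\gamma^{-1}H^{C\tau}|\mathcal Av_0|\le\gamma^{-1}H^{C\tau}\big(\sqrt d+(1+\gamma^{-1})H^C\big).
\end{equation*}
So $|v|\le J_a^{C'}$ for large $M$, where $C'=C'(d,\tau)$ does not depend on $s$. For $s\ge d(C'+1)$ this contradicts \eqref{long}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sublinear}]
Put $M=N^\delta$ and $\eta=N^{-1}$. With a constant $C_1=C_1(d,\tau)\ge1$ fixed in Step 4, define
\begin{equation*}
M_1=M^3,\qquad J_j=\lceil M_j^{C_1}\rceil,\qquad M_{j+1}=J_j^{C_2}\qquad(1\le j\le d+1).
\end{equation*}
Let $L=M_{d+2}$ and $\rho=(2L)^{-d-4}$. We have $L\le M^C$ with $C$ independent of $\delta$. So we can choose $\delta$ such that, for large $N$,
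\begin{equation}\label{choice}
N^{1-\delta}\ge2L^{d+2},\qquad 2\eta<\gamma L^{-\tau(d+3)},\qquad \eta\le\rho^2 .
\end{equation}
Suppose that $J>N^{1-\delta}$. Then $\{x_1,\dots,x_J\}$ is an $M$-chain.

\smallskip
{\bf Step 1: distinct momenta.}
By Lemma \ref{blocks} there is a $4M$-chain of $\lceil L^{d+2}\rceil$ visits, of diameter at most $L^{d+3}$. Suppose that two of its points $(n,l)$ and $(n,l')$ correspond to the same $g\in\mathcal G$. Then $\|\omega\cdot(l-l')\|_\T\le2\eta$, so $l=l'$ by \eqref{choice}. Hence each $n$ occurs at most $M$ times. Keeping one point for each $n$, we get an $M_1$-chain $X_0$ of at least $L^{d+1}$ visits, whose $n$-components are distinct.

\smallskip
{\bf Step 2: differencing.}
Start from $\cS_0=\cS$ and $X_0$, and apply Lemma \ref{diff} successively with $(M_j,J_j)$ for $j=1,\dots,d+1$. Each application divides the number of points by at most $L$, so there are always enough points. We obtain $4M_j$-chains $K_j\ni0$ and nonempty sets
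\begin{equation*}
\cS_j=\bigcap_{k\in K_j}f^{-k}\cS_{j-1}\subseteq\cS,\qquad\deg\cS_{j-1}\le M_j .
\end{equation*}
The set $K_j$ has $J_j$ points. They have distinct $n$-components and norm at most $L$.

Let $\cW_j\subseteq\R^d$ be the periodic set of all $b$ such that $(\theta,b)$ represents a point of $\cS_j$ for some $\theta$. Then
\begin{equation}\label{shift}
\cW_j+An\subseteq\cW_{j-1}\quad\text{for }(n,l)\in K_j .
\end{equation}
Call a set \emph{$\epsilon$-close} to $\cW_j$ if each of its points is at distance at most $\epsilon$ from some point of $\cW_j$. Let $r_i=\rho(2L)^{-i}$, and consider the following statement.

\smallskip
\noindent$(\mathrm F_i)$\quad There are $b\in\R^d$ and an $i$-dimensional subspace $\Pi\subseteq\R^d$ such that $b+\mathcal O$ is $i\rho^2$-close to $\cW_{d+1-i}$, where $\mathcal O=\{u\in\Pi:|u|\le r_i\}$.
\smallskip

The statement $(\mathrm F_0)$ holds because $\cS_{d+1}\neq\emptyset$, while $(\mathrm F_{d+1})$ is absurd. It therefore suffices to show that $(\mathrm F_i)$ implies $(\mathrm F_{i+1})$ for $0\le i\le d$. Assume $(\mathrm F_i)$ and put $j=d+1-i$.

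\smallskip
{\bf Step 3: $K_j$ is almost orthogonal to $\Pi$.}
We claim that $|u\cdot n|\le4M$ for all $k=(n,l)\in K_j$ and all unit vectors $u\in\Pi$. For $g,g'\in\mathcal G$ put
\begin{equation*}
h_{g,g'}(b')=g(b')-g'(b'+An)+b'\cdot n+\tfrac12n\cdot An+\omega\cdot l .
\end{equation*}
Both $\cS_j$ and $f^k\cS_j$ lie in $\cS$. So each $b'\in\cW_j$ satisfies $\|h_{g,g'}(b')\|_\T\le2\eta$ for some pair $g,g'$. By $(\mathrm F_i)$, for each $s\in[0,r_i]$ there is then a pair with
\begin{equation*}
\|h_{g,g'}(b+su)\|_\T\le2\eta+(2M+L)d\rho^2\le4dL\rho^2 .
\end{equation*}
If $|u\cdot n|>4M$, Lemma \ref{mono} applies with $\Delta=u\cdot n$ and gives $r_i\le56dM^2L\rho^2$. But $r_i\ge(2L)^4\rho^2$ and $M\le L$. This is impossible for large $L$, and the claim follows.

\smallskip
{\bf Step 4: a new direction.}
Let
\begin{equation*}
Y=\{y\in[0,1]^d:\ y+\mathcal O\text{ is $i\rho^2$-close to }\cW_{j-1}\}.
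\end{equation*}
This set is defined from a bounded number of translates of $\cS_{j-1}$ by two blocks of quantifiers. So Lemma \ref{sa}(b),(c) split it into at most $M_j^{C_3}$ pieces. The constant $C_3=C_3(d)$ does not depend on $C_1$.

By \eqref{shift}, the point $y_n=b+An\bmod\Z^d$ lies in $Y$ for every $(n,l)\in K_j$. Hence at least $M_j^{-C_3}J_j$ values of $n$ have $y_n$ in one and the same piece. These values form an $M'$-chain in $\Z^d$, where $M'=M_j^{C_3+2}\ge4M$. Now fix $C_1=C_3+(C_3+2)C_0$, so that this chain has at least $(M')^{C_0}$ points. By Step 3 and Lemma \ref{spread}, there are two points $y_n,y_{n'}$ of that piece and a unit vector $\xi\perp\Pi$ with
\begin{equation*}
\xi\cdot(y_n-y_{n'})\ge(M')^{-C_0}\ge L^{-1}.
\end{equation*}

Join $y_{n'}$ to $y_n$ by a curve $\zeta$ as in Lemma \ref{sa}(c). For some $s_0$, the vector $v=\zeta'(s_0)$ satisfies $\xi\cdot v\ge L^{-1}$, and $|v|\le1$. Apply Taylor's formula on a subinterval of $[0,1]$ of length $\rho$ containing $s_0$. This gives a segment $\{b_1+sv:|s|\le\rho/2\}$ that is $\rho^2$-close to $Y$. Consequently
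\begin{equation*}
\{b_1+sv+u:\ |s|\le\rho/2,\ u\in\mathcal O\}
\end{equation*}
is $(i+1)\rho^2$-close to $\cW_{j-1}$. Finally, suppose that $u\in\Pi$ and $|sv+u|\le r_{i+1}$. Then $|s|\le Lr_{i+1}\le\rho/2$ and $|u|\le2Lr_{i+1}=r_i$. So $(\mathrm F_{i+1})$ holds with $b_1$ and $\Pi+\R v$.
\end{proof}

\section{Green's function: multi-scale analysis}\label{MSA}

In this section $A\in DC_d(\gamma,\tau)$ and $\omega\in DC(\gamma,\tau)$, while $\beta$ is arbitrary. Since $V$ is analytic, there is $c_0\in(0,1]$ such that
\begin{equation*}
\varepsilon=\sum_y|w(y)-\delta_0(y)|\,\ee^{2c_0|y|}
\end{equation*}
tends to $0$ with $\kappa$. We assume $\varepsilon\le1$. Put
\begin{equation*}
\cH(\theta)=W-e(\theta+P),\qquad\text{so that}\qquad U-e(\theta)=\cH(\theta)\,e(-P).
\end{equation*}
More generally, $\cH$ will denote $W$ minus a bounded multiplication operator.

\subsection{Resonant sites}

A site $x$ is \emph{$(N,\eta)$-resonant} for $\cH$ if $\|\cH\phi\|\le\eta$ for some unit vector $\phi$ supported in $\Lambda_N(x)$.

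\begin{lemma}\label{thin}
Let $N\ge2$ and $\ee^{-N}\le\eta\le1$, and let $g_j$ be the functions of Lemma \ref{phases} for $\Lambda=\Lambda_N$. If $x$ is $(N,\eta)$-resonant for $\cH(\theta)$, then for some $j$,
\begin{equation}\label{graph}
\big\|\theta+P(x)-g_j\big(P(x+\cdot)-P(x)\big)\big\|_\T\le\eta/4 .
\end{equation}
Moreover, there is an $(N^{C_4},\eta)$-thin set $\cS$, with $C_4=C_4(D)$, such that $f^x(\theta,\beta)\in\cS$ for all such $x$.
\end{lemma}

\begin{proof}
Write $P_b$ for $P$ with $\beta$ replaced by $b$. If $f^x(\theta,\beta)=(\theta',b)$, then $\theta+P(x+\cdot)=\theta'+P_b$. As $W$ commutes with translations, it suffices to study when $0$ is resonant for $W-e(\theta'+P_b)$.

If $\phi$ witnesses this resonance, then $\phi'=e(P_b)\phi$ satisfies $\|(U_\Lambda(P_b)-e(\theta'))\phi'\|\le\eta$. So $e(\theta')$ is within $\eta$ of an eigenvalue. This gives \eqref{graph}, because $|e(s)-1|\ge4\|s\|_\T$.

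Next, for $(\theta',b)\in[0,1)^{1+d}$ and $|n|\le N$, replace $e(\theta'+b\cdot n)$ by a Taylor polynomial of degree $O(N)$, with error at most $\ee^{-N}$. The restriction of $W-e(\theta'+P_b)$ to $\ell^2(\Lambda)$ becomes a map $T(\theta',b):\ell^2(\Lambda)\to\ell^2(\Z^D)$ that is polynomial in $(\theta',b)$. Let $\cS$ be the set where $T^*T-4\eta^2$ is not positive definite. By Sylvester's criterion, its degree is at most $N^C$. It contains all $(\theta',b)$ for which $0$ is $(N,\eta)$-resonant. At each of its points, $0$ is $(N,3\eta)$-resonant. Hence $\cS$ is thin, with the $N$-Lipschitz functions $b\mapsto g_j(P_b)$.
\end{proof}

\subsection{The induction}

Let $\delta$ be as in Theorem \ref{sublinear}. Call $\cB\subseteq\Z^D$ \emph{$N$-sparse} if every sequence of distinct points of $\cB$ with $\sum|x_{i+1}-x_i|\le N$ has at most $N^{1-\delta}$ terms. We say that $\cH$ satisfies $\mathbf E(\cB,c,K)$ if
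\begin{equation*}
\|\ee^F\psi\|_\infty\le K\Big(\|\ee^F\cH\psi\|_\infty+\sup_\cB\ee^F|\psi|\Big)
\end{equation*}
for every $c$-Lipschitz $F:\R^D\to\R$ and every sequence $\psi$ with $\ee^F\psi$ bounded. The supremum over the empty set is $0$.

\begin{lemma}\label{step}
Let $\cH$ satisfy $\mathbf E(\cB,c,K)$, where $0<c\le c_0$, $K\ge1$ and $\cB$ is $N$-sparse. Let $R\ge1$ and $0<\eta\le1$ satisfy
\begin{equation}\label{cond}
\alpha:=8RN^{-\delta}\le\tfrac12,\qquad 4(3N)^DK\le\eta\,\ee^{cR}.
\end{equation}
Then $\cH$ satisfies $\mathbf E(\cB',(1-\alpha)c,\ee^N)$, where $\cB'$ is the set of $(N,\eta)$-resonant sites.
\end{lemma}

\begin{proof}
{\bf Step 1: a weight that is flat near $\cB$.}
Let $\Omega\subseteq\R^D$ be the union of the open balls of radius $4R$ centered in $\cB$. Let $\varrho(x,y)$ be the infimum, over polygonal paths from $x$ to $y$, of the length outside $\Omega$.

Given a path, let $z_1$ be the center of the first closed ball that it meets. Continue from its last point in that ball, let $z_2$ be the center of the first new closed ball that it meets, and so on. This gives distinct points $z_1,\dots,z_J\in\cB$. Let $\ell\ge|x-y|$ be the length of the polygon $x,z_1,\dots,z_J,y$. The path has length at least $\ell-8RJ$ outside $\Omega$. By sparsity, $J\le(\ell/N+1)N^{1-\delta}$. Therefore
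\begin{equation*}
\varrho(x,y)\ge(1-\alpha)|x-y|-\alpha N .
\end{equation*}
Let $F$ be $(1-\alpha)c$-Lipschitz, and put $\widetilde F(x)=\inf_y\,(F(y)+c\varrho(x,y))$. Then $\widetilde F$ is $c$-Lipschitz, it is constant on each component of $\Omega$, and
\begin{equation}\label{FF}
F-N/2\le\widetilde F\le F .
\end{equation}

\smallskip
{\bf Step 2: decay away from $\cB$.}
Let $\ee^F\psi$ be bounded, and set
\begin{equation*}
u=\ee^{\widetilde F}|\psi|,\qquad S=\sup_\cB u,\qquad S'=\sup_{\cB'}u,\qquad h=\|\ee^{\widetilde F}\cH\psi\|_\infty .
\end{equation*}
Let $m(y)=\min(\dist(y,\cB),R)$. Near every point of $\R^D$, one of $\widetilde F$ and $m$ is constant. So $\widetilde F+cm$ is $c$-Lipschitz, and $\mathbf E(\cB,c,K)$ gives
\begin{equation}\label{layer}
u(y)\le K(\ee^{cR}h+S)\,\ee^{-cm(y)} .
\end{equation}

\smallskip
{\bf Step 3: clusters.}
Split $\cB$ into clusters by linking points at distance less than $8R$. A sequence of distinct points with such steps has at most $N^{1-\delta}$ terms. Otherwise its first $\lfloor N^{1-\delta}\rfloor+1$ terms would contradict sparsity. So each cluster has diameter at most $\alpha N\le N/2$.

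Let $\mathcal C$ be a cluster containing a point $x_0\notin\cB'$. Let $\chi$ be the indicator of $\{y\in\Z^D:\dist(y,\mathcal C)\le R\}$. Since $R\le N/16$, the support of $\chi$ lies in $\Lambda_N(x_0)$. On this support, $\widetilde F$ equals a constant $F_0$. As $x_0$ is not resonant,
\begin{equation}\label{nonres}
\eta\|\chi\psi\|\le\|\chi\cH\psi\|+\|(W\chi-\chi W)\psi\| .
\end{equation}
If $\chi(x)\ne\chi(y)$, then $\widetilde F(y)\ge F_0-c|x-y|$. Also $m(y)\ge R-|x-y|$, because the other clusters are at distance at least $8R$ from $\mathcal C$. So \eqref{layer} gives
\begin{equation*}
\ee^{F_0}|\psi(y)|\le K(h+\ee^{-cR}S)\,\ee^{2c|x-y|}.
\end{equation*}
Multiply by $|w(x-y)|$ and sum over all such pairs. Since $\varepsilon\le1$ and $\#\Lambda_N\le(3N)^D$, this yields
\begin{equation*}
\ee^{F_0}\|(W\chi-\chi W)\psi\|\le2(3N)^DK(h+\ee^{-cR}S).
\end{equation*}
Moreover $\ee^{F_0}\|\chi\cH\psi\|\le(3N)^Dh$. By \eqref{nonres} and \eqref{cond}, we get $\sup_{\mathcal C}u\le\ee^{cR}h+S/2$.

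All other clusters lie in $\cB'$. Hence $S\le\max(S',\ee^{cR}h+S/2)$, and so $S\le S'+2\ee^{cR}h$. Using $\mathbf E(\cB,c,K)$ once more,
\begin{equation*}
\|u\|_\infty\le K(h+S)\le3K\ee^{cR}(h+S')\le\ee^{2cR}(h+S').
\end{equation*}
Since $2cR\le N/8$, the lemma follows from \eqref{FF}.
\end{proof}

Fix an integer $q$ with $q\delta\ge\max(C_4,3)$. For a large $N_0$, define
\begin{equation*}
N_{k+1}=N_k^q,\qquad\eta_k=\exp(-N_k^{1/q}).
\end{equation*}
Let $\cB_k(\theta)$ be the set of $(N_k,\eta_k)$-resonant sites for $\cH(\theta)$.

\begin{theorem}\label{green}
There are $N_0$ and $\kappa_0>0$, depending only on $V,d,\nu,\gamma,\tau$, such that for $|\kappa|\le\kappa_0$, all $\beta,\theta$ and all $k\ge0$:
\begin{enumerate}
\item[(a)] $\cB_k(\theta)$ is $N$-sparse for $N_{k+1}\le N\le N_{k+2}$;
\item[(b)] $\cH(\theta)$ satisfies $\mathbf E(\cB_k(\theta),c_0/2,\ee^{N_k})$.
\end{enumerate}
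\end{theorem}

\begin{proof}
For $N$ as in (a) and $N_0$ large, $N_k^{C_4}\le N^\delta$ and $\eta_k\le N^{-1}$. So (a) follows from Lemma \ref{thin} and Theorem \ref{sublinear}.

Choose $\kappa_0$ so that $\varepsilon\le\eta_0/3$. If $x\notin\cB_0(\theta)$, then $\|\cH(\theta)\delta_x\|>\eta_0$, and therefore $|1-e(\theta+P(x))|\ge2\eta_0/3$. For such $x$ and $c_0$-Lipschitz $F$,
\begin{equation*}
\tfrac23\eta_0\,\ee^{F(x)}|\psi(x)|\le\|\ee^F\cH(\theta)\psi\|_\infty+\tfrac13\eta_0\|\ee^F\psi\|_\infty .
\end{equation*}
This gives $\mathbf E(\cB_0(\theta),c_0,3/\eta_0)$, and $3/\eta_0\le\ee^{N_0}$.

To pass from $k$ to $k+1$, apply Lemma \ref{step} with
\begin{equation*}
K=\ee^{N_k},\qquad R=N_k^2,\qquad N=N_{k+1},\qquad\eta=\eta_{k+1}=\ee^{-N_k}.
\end{equation*}
Here $\alpha\le8/N_k$, and \eqref{cond} holds for all $c\ge c_0/2$ if $N_0$ is large. The rate never drops below $c_0\prod_k(1-8/N_k)\ge c_0/2$.
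\end{proof}

\section{Proof of Theorem \ref{main}}\label{Proof}

\subsection{Logarithmic bound for every quasi-momentum}

Let $T=\max(t,4\ee^{N_0})$, and choose $k$ with $4\ee^{N_k}\le T<4\ee^{N_{k+1}}$. For $\lambda=\ee^{1/T}e(\theta)$, put $\cH_\lambda=W-\lambda e(P)$. It differs from $\cH(\theta)$ by a multiplication operator of norm at most $2/T\le\frac12\ee^{-N_k}$. By Theorem \ref{green}(b), it satisfies $\mathbf E(\cB_k(\theta),c_0/2,2\ee^{N_k})$.

Since $W$ is unitary, $\|\cH_\lambda\phi\|\ge\ee^{1/T}-1>1/T$ for all unit vectors $\phi$. So no site is $(N,1/T)$-resonant for $\cH_\lambda$. Apply Lemma \ref{step} with $R=N_{k+1}^2$, $N=N_{k+2}$ and $\eta=1/T$. Its hypotheses hold by Theorem \ref{green}(a), provided $N_0$ was chosen large enough. We obtain $\mathbf E(\emptyset,c_0/4,\ee^{N_{k+2}})$.

Use this with $\psi=\cH_\lambda^{-1}\delta_y$ and $F=-\frac{c_0}4|\cdot-x|$. As $(U-\lambda)^{-1}=e(P)\cH_\lambda^{-1}$ and $N_{k+2}\le(\log T)^{q^2}$,
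\begin{equation*}
|(U-\lambda)^{-1}(x,y)|\le\exp\big((\log T)^{q^2}-\tfrac{c_0}4|x-y|\big).
\end{equation*}
Part (a), with $\sigma=q^2$, now follows from
\begin{equation*}
U^t=\frac1{2\pi\ii}\oint_{|\lambda|=\ee^{1/T}}\lambda^t(\lambda-U)^{-1}\,\mathrm d\lambda .
\end{equation*}

\subsection{Bounded energy for every Diophantine frequency}

We deduce (b) from (a). The idea is that long time averages of the momentum are almost conserved, and that they stay close to the momentum itself. All operators below act on rapidly decreasing sequences.

Let $X$ be multiplication by one coordinate $n_i$ of $n$. Put
\begin{equation*}
X(s)=U^{-s}XU^s,\qquad\overline X_t=\frac1t\sum_{s=0}^{t-1}X(s),\qquad\Delta_t=\overline X_{2t}-\overline X_t .
\end{equation*}
By (a) and the bound $|U^s(x,y)|\le1$, there is $\ell_t=C\log^\sigma(2+t)\ge1$ such that
\begin{equation}\label{cone}
|U^s(x,y)|\le3\,\ee^{-|x-y|/\ell_t}\quad\text{for }0\le s\le2t .
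\end{equation}
Since $X(s)-X=U^{-s}(XU^s-U^sX)$, it follows that
\begin{equation}\label{kernel}
|(X(s)-X)(x,y)|\le C\ell_t^{D+1}\ee^{-|x-y|/(2\ell_t)}\quad\text{for }0\le s\le2t .
\end{equation}
The kernel of $\Delta_t$ obeys the same bound.

\smallskip
{\bf Step 1: the averages converge.}
We claim that for all $x$,
\begin{equation}\label{mean}
\int_{\T^d}|\Delta_t(x,0)|\,\mathrm d\beta\le Ct^{-1/2}.
\end{equation}
Let $L=\ell_t\log^2(2+t)$. For $|x|>L$, the claim follows from \eqref{kernel}. For $|x|\le L$, let $\Lambda=\Lambda_{2L}$ and $\widetilde X=X\mathbf 1_\Lambda$. Let $\widetilde U$ be the unitary $U_\Lambda(P)$ of Section \ref{finite}, extended by the identity on $E_\Lambda^\perp$.

The operator $U-\widetilde U$ vanishes on $\ell^2(\Lambda)$. By telescoping and \eqref{cone}, for $s\le2t$ and $y\in\{0,x\}$,
\begin{equation*}
\|(U^s-\widetilde U^s)\delta_y\|\le2\sum_{j<s}\|\mathbf 1_{\Lambda^c}U^j\delta_y\|=O(t^{-2}),\qquad\|(X-\widetilde X)U^s\delta_0\|=O(t^{-2}).
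\end{equation*}
So replacing $(U,X)$ by $(\widetilde U,\widetilde X)$ changes $\Delta_t(x,0)$ by $O(t^{-1})$. On $E_\Lambda$ we have $\widetilde U=Z\,e(-\beta_i\widetilde X)$, with $Z$ independent of $\beta_i$. Lemma \ref{average} bounds the integral over $\beta_i$ by $CL^C/t$, and \eqref{mean} follows.

\smallskip
{\bf Step 2: the averages stay close to $X$.}
Translation by $y=(n,l)$ changes $X$ by a constant. It conjugates $U$ to a scalar multiple of the operator with $\beta+An$ in place of $\beta$. Therefore
\begin{equation*}
\Delta_t(x+y,y;\beta)=\Delta_t(x,0;\beta+An),
\end{equation*}
which does not depend on $l$. Define
\begin{equation*}
k_t(x;\beta)=\sup_{n\in\Z^d}\langle n\rangle^{-1/2}|\Delta_t(x,0;\beta+An)| .
\end{equation*}
Let $r>2d$. Bound the $r$th power of this supremum by the sum over $n$, and interpolate between \eqref{mean} and \eqref{kernel}. This gives
\begin{equation*}
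\|k_t(x;\cdot)\|_{L^r(\T^d)}\le C_r\,t^{-1/(2r)}\,\ell_t^{D+1}\ee^{-|x|/(4\ell_t)} .
\end{equation*}
So for each $a\ge0$, the function
\begin{equation*}
K_a(\beta)=\sum_{j\ge0}\sum_{x\in\Z^D}(1+|x|)^ak_{2^j}(x;\beta)
\end{equation*}
belongs to $L^r(\T^d)$ for all $r<\infty$.

Write $\|\psi\|_{(a)}=\|\langle n\rangle^a\psi\|$, and let $T$ be a power of $2$. Since $\overline X_T-X=\sum_{2^j<T}\Delta_{2^j}$, Young's inequality gives
\begin{equation}\label{close}
\|(\overline X_T-X)\psi\|_{(a)}\le K_a\|\psi\|_{(a+1/2)} .
\end{equation}
Expanding $(X+(\overline X_T-X))^p$, we deduce that
\begin{equation}\label{power}
\|(\overline X_T^{\,p}-X^p)\psi\|\le K\|\psi\|_{(p-1/2)},\qquad K=(1+K_p)^p .
\end{equation}

\smallskip
{\bf Step 3: conclusion.}
Fix $t\ge0$ and a $\beta$ with $K_p(\beta)<\infty$. We have
\begin{equation*}
U^{-t}\overline X_TU^t-\overline X_T=\frac1T\sum_{s<t}\big(X(T+s)-X(s)\big).
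\end{equation*}
By \eqref{kernel}, this tends to $0$ as $T\to\infty$, in the operator norm of each $\|\cdot\|_{(a)}$. Together with \eqref{close}, this shows that $\|\overline X_T^{\,p}U^t\phi\|=\|\overline X_T^{\,p}\phi\|+o(1)$ for rapidly decreasing $\phi$. Using \eqref{power} on both sides,
\begin{equation*}
\|X^pU^t\phi\|\le2K\|\phi\|_{(p)}+K\|U^t\phi\|_{(p-1/2)} .
\end{equation*}
Sum over the $d$ coordinates, taking the largest of the corresponding $K$. H\"older's inequality then gives
\begin{equation*}
\|U^t\phi\|_{(p)}\le CK\Big(\|\phi\|_{(p)}+\|U^t\phi\|_{(p)}^{1-1/(2p)}\|\phi\|^{1/(2p)}\Big).
\end{equation*}
The left side is finite by (a). Hence $\|U^t\phi\|_{(p)}\le(CK)^{2p}\|\phi\|_{(p)}$ for all $t\ge0$. As $K$ lies in every $L^r(\T^d)$ with $r<\infty$, this proves (b).

\subsection{Exponential localization}

Let $r=|x-y|$ be large, and choose $k$ with $N_k^2\le r<N_{k+1}^2$. Let $\mathcal R_{x,y}$ be the set of $(\beta,\omega)\in\T^D$ such that, for some $\theta$, the set $\cB_k(\theta)$ meets both $\Lambda_{r/3}(x)$ and $\Lambda_{r/3}(y)$.

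Take $x'\in\Lambda_{r/3}(x)$ and $y'\in\Lambda_{r/3}(y)$. Some coordinate $\Delta$ of $x'-y'$ satisfies $|\Delta|\ge r/(3\sqrt D)\ge4N_k$. Let $s$ be the corresponding coordinate of $(\beta,\omega)$. If $x',y'\in\cB_k(\theta)$, subtract the two relations \eqref{graph}. For some $i,j$, the number
\begin{equation*}
P(x')-P(y')-g_i\big(P(x'+\cdot)-P(x')\big)+g_j\big(P(y'+\cdot)-P(y')\big)
\end{equation*}
is then within $\eta_k$ of an integer. As a function of $s$, it is $\Delta s$ plus a $2N_k$-Lipschitz function. By Lemma \ref{mono} and Fubini's theorem,
\begin{equation*}
\mathrm{Leb}(\mathcal R_{x,y})\le Cr^{2D}N_k^{2D}\eta_k\le Cr^{3D}\exp\big(-r^{1/(2q^2)}\big).
\end{equation*}
By the Borel--Cantelli lemma, almost every $(\beta,\omega)$ lies, for each $y$, in only finitely many of the sets $\mathcal R_{x,y}$.

Now let $\omega\in DC(\gamma,\tau)$ and $(\beta,\omega)\notin\mathcal R_{x,y}$. Divide the unit circle into $m$ equal arcs $I$ with midpoints $e(\theta_I)$. Let $Q_I$ be the corresponding spectral projections of $U$, and put $\mu_z(I)=\|Q_I\delta_z\|^2$. Let $\mathcal I_x$ be the set of arcs for which $\cB_k(\theta_I)$ misses $\Lambda_{r/3}(x)$, and define $\mathcal I_y$ in the same way. Every arc belongs to $\mathcal I_x\cup\mathcal I_y$.

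For $I\in\mathcal I_x$, the vector $\psi=e(-P)Q_I\delta_x$ satisfies
\begin{equation*}
|\psi(x)|=\mu_x(I),\qquad|\psi(z)|^2\le\mu_x(I)\mu_z(I),\qquad\|\cH(\theta_I)\psi\|\le\frac\pi m\mu_x(I)^{1/2}.
\end{equation*}
Theorem \ref{green}(b), with $F=-\frac{c_0}2|\cdot-x|$, therefore gives
\begin{equation*}
\mu_x(I)\le2\ee^{2N_k}\Big(\frac{\pi^2}{m^2}+\sum_{|z-x|>r/3}\ee^{-c_0|z-x|}\mu_z(I)\Big).
\end{equation*}
Sum over $I\in\mathcal I_x$, and do the same for $y$. By the Cauchy--Schwarz inequality,
\begin{equation*}
|U^t(x,y)|\le\sum_I\mu_x(I)^{1/2}\mu_y(I)^{1/2}\le3\ee^{N_k}\Big(\frac{\pi^2}m+\sum_{|z|>r/3}\ee^{-c_0|z|}\Big)^{1/2}.
\end{equation*}
Let $m\to\infty$. Since $N_k\le\sqrt r$, we get $\sup_t|U^t(x,y)|\le C\ee^{-c_0r/7}$. This proves the estimate in (c).

In particular, each orbit $\{U^t\delta_y\}$ is precompact, so $U$ has pure point spectrum by the RAGE theorem. The projection of $\delta_y$ to the eigenspace of an eigenvalue $\lambda$ is the Ces\`aro limit of $\lambda^{-t}U^t\delta_y$, so it decays exponentially. These projections span the eigenspace, and the Gram--Schmidt process gives the required basis. \qed

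\appendix

\section{Proof of Lemma \ref{examples}}\label{App}

Let $a$ range over a bounded interval. Constants may depend on this interval and on $G$. An isotropic subspace as in \eqref{DC} has the form $\{(Yv,Zv):v\in\R^r\}$ with $r\le d$. Here $Y,Z$ are integer $d\times r$ matrices with entries bounded by $H$, the matrix $Y^TZ$ is symmetric, and $Y^TY+Z^TZ$ is nonsingular. By the symmetry, for complex $v$,
\begin{equation*}
|G^{-1/2}(\ii GY-Z)v|^2=|G^{1/2}Yv|^2+|G^{-1/2}Zv|^2 .
\end{equation*}
Hence
\begin{equation*}
\det\big((\ii GY-Z)^*(\ii GY-Z)\big)\ge c\det(Y^TY+Z^TZ)\ge c .
\end{equation*}
By the Cauchy--Binet formula, some $r\times r$ minor $p(a)$ of $aGY-Z$ satisfies $|p(\ii)|\ge c$. It is a polynomial of degree at most $d$ with coefficients $O(H^d)$.

The product of the singular values of $aGY-Z$ is at least $|p(a)|$, and each of them is $O(H)$. So on our subspace,
\begin{equation*}
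|aGn-m|\ge c\,|p(a)|\,H^{-d}\,|(n,m)| .
\end{equation*}
It remains to bound $|p(a)|$ from below by a constant times a negative power of $H$.

Since $|p(\ii)|\ge c$, the set of $a$ with $|p(a)|<\epsilon$ has measure $O(\epsilon^{1/d})$. There are $O(H^{2d^2})$ pairs $(Y,Z)$. Apply the Borel--Cantelli lemma with $\epsilon=H^{-d(2d^2+2)}$, $H\in\mathbb N$, and discard the countably many zeros of the polynomials $p$. This proves the first assertion.

If $G$ has integer entries, then $p$ is a nonzero integer polynomial. Let $\hbar$ be rational with denominator $s$. Then $(2\pi s)^dp(\hbar/2\pi)$ is the value at $\pi$ of a nonzero integer polynomial of degree at most $d$ and height $O(H^d)$. By Mahler \cite{Mahler}, there are $c_d,\tau_d>0$ such that $|Q(\pi)|\ge c_dh^{-\tau_d}$ for every nonzero integer polynomial $Q$ of degree at most $d$ and height at most $h$. This proves the second assertion. \qed

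\end{document}
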